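\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
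\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Collapsing Rings for Biharmonic NLS]{Collapsing Rings and the Optimal Blowup Rate\\ for Biharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of the mass-supercritical biharmonic NLS
$$
i\pt_t u=\Delta^2u-\mu\Delta u-|u|^{2\sigma}u\quad\mbox{on $[0,T)\times\R^d$},
$$
where $d\geq2$, $\mu\in\R$, and $4/d<\sigma\leq4$. With $\alpha=\frac{4-\sigma}{\sigma(d-1)}$, we prove that $\|\Delta u(t)\|_{L^2}$ cannot blow up faster than $(T-t)^{-2/(3+\alpha)}$ on time average. This is strictly stronger than the bound that Boulenger and Lenzmann conjectured to be sharp. We then show that the new rate is attained for every polynomial nonlinearity with $\sigma<4$ and in every mass-supercritical dimension, including the energy-critical and energy-supercritical ones. To this end, we construct smooth solutions of arbitrary mass and energy that concentrate on a collapsing sphere, as predicted numerically by Baruch, Fibich, and Mandelbaum. Their profile is a one-dimensional traveling wave of zero energy. Neither uniqueness nor nondegeneracy of this wave is known, and the construction requires neither.
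\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is about the formation of singularities for the focusing biharmonic NLS
\begin{equation}\label{eq:bnls}
i\pt_tu=\Delta^2u-\mu\Delta u-|u|^{2\sigma}u,\qquad u(0)=u_0,\qquad u:[0,T)\times\R^d\to\mathbb{C},
\end{equation}
with $d\geq2$, $\sigma>0$, and $\mu\in\R$.

The model was introduced by Karpman and Shagalov \cite{KS}, and its mathematical study began with \cite{FIP}. For a long time, blowup was known only from numerical simulations \cite{BF,BFMring,BFM}. The first proof is due to Boulenger and Lenzmann \cite{BL}, who treated radial data by a localized virial argument. Their criteria were extended in \cite{BCGJ,Di21,Gou}, and finite-time blowup for radial data of negative energy in the mass-critical case was obtained very recently in \cite{Di26}. All these proofs argue by contradiction, and they do not describe the singularity. As far as we know, no finite-time blowup solution of \eqref{eq:bnls} with a known rate has been constructed. Here we construct such solutions, and we prove that no radial solution blows up faster on time average.

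Equation \eqref{eq:bnls} conserves the mass $M[u]=\|u\|_{L^2}^2$ and the energy
$$
E[u]=\frac12\|\Delta u\|_{L^2}^2+\frac\mu2\|\nabla u\|_{L^2}^2-\frac1{2\sigma+2}\|u\|_{L^{2\sigma+2}}^{2\sigma+2}.
$$
Its scaling index is $s_c=\frac d2-\frac2\sigma$. If $s_c\leq2$, a \emph{solution} will mean a solution in $C([0,T);H^2)$; see \cite{Pa} for the local theory. In the energy-supercritical case $s_c>2$, it will mean a solution in $C([0,T);H^\infty)$, where $H^\infty=\bigcap_kH^k$. We always assume $4/d<\sigma\leq4$, and we put
\begin{equation}\label{eq:alpha}
\alpha:=\frac{4-\sigma}{\sigma(d-1)}\in[0,1).
\end{equation}

\subsection{Upper Bound on the Blowup Rate}
For $d\geq3$, $0<s_c<2$, and $\sigma<\min\{\frac3d+\frac12,\frac6d\}$, it was shown in \cite[Theorem 2]{BL} that radial solutions blowing up at time $T$ satisfy
\begin{equation}\label{eq:BLbound}
\int_t^T(T-\tau)\|\Delta u(\tau)\|_{L^2}^2\,d\tau\leq C(T-t)^{\frac{2\beta}{1+\beta}}
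\end{equation}
with an exponent $\beta=\alpha+O(s_c)$. The authors proposed $\beta=\alpha$ as the sharp value and left this as an open problem. Our first result shows that more is true.

\begin{theorem}[Universal Upper Bound]\label{thm:rate}
Let $d\geq2$, $\mu\in\R$, and $4/d<\sigma\leq4$. Let $u$ be a radial solution of \eqref{eq:bnls} on $[0,T)$ with $T<\infty$. Then there is $C>0$ such that
\begin{equation}\label{eq:rate}
\int_t^T(T-\tau)\|\Delta u(\tau)\|_{L^2}^2\,d\tau\leq C(T-t)^{\frac{2+2\alpha}{3+\alpha}}\quad\mbox{for all $t\in[0,T)$}.
\end{equation}
In particular, $\liminf_{t\uparrow T}(T-t)^{\frac2{3+\alpha}}\|\Delta u(t)\|_{L^2}<\infty$.
\end{theorem}

\begin{remarks*}
1. Estimate \eqref{eq:rate} is \eqref{eq:BLbound} with $\beta=\frac{1+\alpha}2>\alpha$. So the bound conjectured in \cite{BL} holds, but it is never sharp.

2. The theorem covers all mass-supercritical exponents for which blowup was proved in \cite{BL}. For $t$ close to $T$, the constant depends only on $d,\sigma,\mu,M[u_0]$, and $E[u_0]$.
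\end{remarks*}

\subsection{Collapsing Rings}
Baruch, Fibich, and Mandelbaum \cite{BFMring} observed numerical solutions that concentrate near a sphere. From these computations and the analogy with classical NLS \cite{FGW}, they predicted the width $(T-t)^{1/(3+\alpha)}$ and the radius $(T-t)^{\alpha/(3+\alpha)}$ for $4/d<\sigma<4$. They left the phase of the profile undetermined. Our main result establishes this scenario for the cubic, quintic, and septic equations.

\begin{theorem}[Existence of Collapsing Rings]\label{thm:ring}
Let $\sigma\in\{1,2,3\}$, $d>4/\sigma$, and $\mu\in\R$. Let $M_0>0$ and $E_0\in\R$ be arbitrary. Then there are $c_0,\omega_0>0$ and a Schwartz function $Q:\R\to\mathbb{C}$ with
\begin{equation}\label{eq:Q}
Q''''+ic_0Q'+\omega_0Q=|Q|^{2\sigma}Q,\qquad\int_\R|Q''|^2=\frac1{\sigma+1}\int_\R|Q|^{2\sigma+2},
\end{equation}
a time $T>0$, and a radial solution $u\in C([0,T);H^\infty(\R^d))$ of \eqref{eq:bnls} with $M[u]=M_0$ and $E[u]=E_0$, such that the following holds as $t\uparrow T$.
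\begin{enumerate}
\item[(i)] There are functions $\lambda(t)>0$ and $\gamma(t)\in\R$ such that
$$
u(t,x)-\frac{e^{i\gamma(t)}}{\lambda(t)^{2/\sigma}}\,Q\Big(\frac{\lambda(t)^\alpha-|x|}{\lambda(t)}\Big)\to0\quad\mbox{in $L^2(\R^d)$}.
$$
In particular, $|u(t)|^2\rightharpoonup M_0\delta_0$.
\item[(ii)] We have
$$
\lambda(t)\sim\Big(\frac{(3+\alpha)c_0}\alpha\,(T-t)\Big)^{\frac1{3+\alpha}},\qquad\|\Delta u(t)\|_{L^2}^2\sim\frac{|\mathbb{S}^{d-1}|\,\|Q''\|_{L^2}^2}{\lambda(t)^4},
$$
where $\sim$ means that the quotient tends to $1$.
\end{enumerate}
Consequently, the exponent in \eqref{eq:rate} is optimal for these $\sigma$ and $d$.
\end{theorem}

\begin{remarks*}
1. The theorem applies to the cubic equation for $d\geq5$, the quintic equation for $d\geq3$, and the septic equation for $d\geq2$. For the quintic equation in $\R^3$, the ring has width of order $(T-t)^{2/7}$ and radius of order $(T-t)^{1/7}$. The optimal exponent in \eqref{eq:rate} is then $6/7$, whereas $\beta=\alpha$ gives $2/3$.

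2. For classical NLS, the analogues of both theorems were proved by Merle, Rapha\"el, and Szeftel \cite{MRS}; see also Holmer, Perelman, and Roudenko \cite{HPR} for rings of the cubic equation in $\R^3$. These works concern the energy-subcritical case. Theorem \ref{thm:ring} needs no upper bound on $s_c$.

3. The solution agrees, up to $O((T-t)^\infty)$ in every $H^k$, with a function supported in the shell $\frac12\lambda^\alpha\leq|x|\leq\frac32\lambda^\alpha$.
\end{remarks*}

\subsection{Comments on the Proofs}
The bounds on the rate in \cite{MRS,BL} come from integrating a virial inequality twice in time. This requires a variance, or a substitute such as the Riesz bivariance of \cite{BL}. We use no such quantity. The localized virial obeys a quartic Riccati inequality, which serves in \cite{BL}, following \cite{OT}, to prove that blowup occurs. We adapt the localization radius to $T-t$ and use this inequality in both time directions. It then gives an a priori bound for the virial, and one integration proves Theorem \ref{thm:rate}.

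For Theorem \ref{thm:ring} we adopt the general scheme of \cite{MRS}, which builds on \cite{Me,Ma,RS}. One constructs an approximate solution of high order, solves backwards from times close to the singularity, controls the remainder by a mixed energy-momentum functional, and passes to the limit. For classical NLS, the profile is a Galilean boost of the explicit one-dimensional soliton, whose linearization is completely understood. Equation \eqref{eq:bnls} has no Galilean symmetry, and no such information is available for \eqref{eq:Q}. We replace it by three arguments.

First, we obtain $Q$ by maximizing the momentum among functions of given mass and nonpositive energy. As in \cite[Appendix A]{BL} and \cite{LS,BLSS}, integer powers allow us to work with positive Fourier transforms. A cut-and-paste argument then shows that the Hessian has at most one null direction besides the symmetries. It also shows that a scale-invariant quantity $\varkappa(Q)$ varies to first order in this direction. We choose the maximizer for which $\varkappa$ is largest. This maximizer is isolated modulo symmetries, and it satisfies an inequality of {\L}ojasiewicz type.

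Second, we do not expand a single solution in the small parameter $\eps=\mbox{width}/\mbox{radius}$. We construct a finite-dimensional manifold that is invariant to infinite order and contains the possibly degenerate directions.

Third, we control the motion on this manifold without computing it. For the weight $\phi'(r)=r^{1/\alpha}$, the leading terms of the virial identity add up to $\phi''$ times the energy density. Since the profile has zero energy, this virial is an adiabatic invariant. Together with mass and energy, it keeps the solution close to $Q$ and forces the internal parameters to move slowly.

\subsection{Outlook and Future Problems}
We do not prove that \eqref{eq:rate} is optimal for non-integer $\sigma$ or for $\sigma=4$. In the first case, one loses both the positivity of $\widehat Q$ and the smoothness of the nonlinearity. The stability of the rings under radial perturbations is also open, as is a version of Theorem \ref{thm:rate} that holds pointwise in time.

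\section{Preliminaries and Plan of the Paper}

All function spaces are regarded as real vector spaces, with the pairing $\la f,g\ra=\Re\int f\overline g$. Orthogonality always refers to this pairing. We write
$$
\varsigma=|\mathbb{S}^{d-1}|,\qquad\cD=\Delta^2-\mu\Delta,\qquad F(u)=|u|^{2\sigma}u,
$$
so that \eqref{eq:bnls} reads $i\pt_tu=E'(u)=\cD u-F(u)$. If $\sigma\in\mathbb{N}$ and $k>d/2$, the equation is locally well-posed in the algebra $H^k$. By Moser's product estimate and Gronwall's lemma, all higher Sobolev norms are controlled as long as $\|u\|_{L^\infty}$ is.

For a real radial weight $\phi$, let $\cM_\phi[u]=2\Im\int\overline u\,\nabla\phi\cdot\nabla u$. For radial solutions, the computation in \cite[Section 3]{BL} gives
\begin{equation}\label{eq:virial}
\begin{aligned}
\frac d{dt}\cM_\phi[u]={}&8\int\Big(\phi''|\pt_r^2u|^2+\frac{d-1}{r^3}\phi'|\pt_ru|^2\Big)-\frac{2\sigma}{\sigma+1}\int\Delta\phi\,|u|^{2\sigma+2}\\
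&-\int\big(4(\Delta\phi)''+2\Delta^2\phi-4\mu\phi''\big)|\pt_ru|^2+\int(\Delta^3\phi-\mu\Delta^2\phi)|u|^2.
\end{aligned}
\end{equation}
For any radial $u\in C_c^\infty(\R^d\setminus\{0\})$, the right side is the derivative of $\cM_\phi$ at $u$ in the direction $-iE'(u)$.

Now let $\phi=r^2/2$ for $r\leq1$, let $\phi$ be constant for $r\geq10$, and let $\phi''\leq1$. Write $\cM_R$ for the virial with weight $R^2\phi(r/R)$, and put $N(t)=\|\Delta u(t)\|_{L^2}^{1/2}$ and $\delta=d\sigma-4>0$. By \cite[Lemma 3.1]{BL} and the bound $\|\nabla u\|_{L^2}\leq M[u]^{1/4}N$, we have for all $R>0$ that $|\cM_R[u]|\leq CRN$ and
\begin{equation}\label{eq:BL}
\frac d{dt}\cM_R[u]\leq-2\delta N^4+C\Big(1+R^{-4}+(1+R^{-2})N^2+R^{-\sigma(d-1)}N^\sigma\Big).
\end{equation}
Here $C$ depends only on $d,\sigma,\mu,M[u_0],E[u_0]$. The proof uses only \eqref{eq:virial}, the conservation laws, and the radial Strauss inequality. So it also applies to $H^\infty$-solutions when $s_c>2$.

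Theorem \ref{thm:rate} is proved in Section \ref{sec:rate}. In Section \ref{sec:profile} we select the profile $Q$ and study its linearization. Section \ref{sec:approx} contains the approximate solutions and the adiabatic invariant. The proof of Theorem \ref{thm:ring} is completed in Section \ref{sec:ring}. The variational problem for $Q$ is solved in Appendix \ref{sec:app}.

\section{Upper Bound on the Blowup Rate}\label{sec:rate}

\subsection{Proof of Theorem \ref{thm:rate}}
Fix $0<\tau\leq\min\{1,T/3\}$.

\medskip
{\bf Step 1 (Choice of the Radius).} Put $\lambda=\tau^{1/(3+\alpha)}$ and $R=A\lambda^\alpha$ with $A\geq1$. Then $\lambda\leq\min\{1,R\}$. Since $\alpha\sigma(d-1)=4-\sigma$, we have
$$
R^{-\sigma(d-1)}N^\sigma=A^{-\sigma(d-1)}\lambda^{-(4-\sigma)}N^\sigma\leq A^{-\sigma(d-1)}(N^4+\lambda^{-4}).
$$
We fix $A$ large, independently of $\tau$. Then \eqref{eq:BL} and Young's inequality give $\frac d{dt}\cM_R[u]\leq-\delta N^4+C\lambda^{-4}$. The function $g(t)=\lambda^{1-\alpha}\cM_R[u(t)]$ satisfies $|g|\leq C\lambda N$. Because $\tau\lambda^{1-\alpha}=\lambda^4$, we obtain
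\begin{equation}\label{eq:riccati}
\tau g'\leq-\delta(\lambda N)^4+C_1\leq-2c_1g^4+C_1\quad\mbox{on $[0,T)$},
\end{equation}
with $c_1,C_1>0$ independent of $\tau$.

\medskip
{\bf Step 2 (Conclusion).} Choose $B$ such that $c_1B^4\geq C_1$ and $3c_1B^3>2$. Then $\tau g'\leq-c_1g^4$ wherever $|g|\geq B$. Let $t_0\in[T-2\tau,T-\tau]$. If $g(t_0)\leq-B$, then $g$ tends to $-\infty$ before the time $t_0+\tau/2$. If $g(t_0)\geq B$, then $g$ tends to $+\infty$ backwards in time before $t_0-\tau/2$ is reached. Both are impossible, since $g$ is continuous on $[0,T)$. Hence $|g|\leq B$ on $[T-2\tau,T-\tau]$. Integrating the first inequality in \eqref{eq:riccati} over this interval yields
$$
\int_{T-2\tau}^{T-\tau}\|\Delta u(t)\|_{L^2}^2\,dt\leq\frac{2B+C_1}\delta\,\tau^{1-\frac4{3+\alpha}}.
$$
We multiply by $2\tau$ and sum over $\tau=2^{-j}(T-t)$, $j\geq1$. This gives \eqref{eq:rate} for $t$ close to $T$. For the remaining $t$ we enlarge the constant. \qed

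\section{The Ring Profile}\label{sec:profile}

From now on, we assume the hypotheses of Theorem \ref{thm:ring}, so that $0<\alpha<1$. In this section all functions are defined on $\R$. We write $D=-i\pt_y$, we use the unitary Fourier transform, and $\cS$ denotes the Schwartz space. Let
$$
\sM(f)=\int|f|^2,\qquad\sP(f)=\Im\int\overline ff',\qquad\sN(f)=\frac1{\sigma+1}\int|f|^{2\sigma+2},
$$
and $\sE(f)=\|f''\|_{L^2}^2-\sN(f)$. These functionals are invariant under the reflection $f^\dagger(y)=\overline{f(-y)}$. We set $X_\pm=\{f\in H^2:f^\dagger=\pm f\}$. Thus $X_+$ consists of the functions with real Fourier transform, and $X_-=iX_+$ is orthogonal to $X_+$.

With $\mathfrak m=M_0/\varsigma$, we consider the problem
\begin{equation}\label{eq:max}
P_*=\sup\{\sP(f):f\in H^2,\ \sM(f)=\mathfrak m,\ \sE(f)\leq0\}.
\end{equation}
Let $\cG$ be the set of maximizers with positive Fourier transform. The following result is proved in Appendix \ref{sec:app}.

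\begin{prop}[Zero-Energy Traveling Waves]\label{prop:Q}
We have $0<P_*<\infty$, and $\cG$ is nonempty and weakly sequentially compact in $H^2$. Every maximizer in $X_+$ belongs to $\cG$ or to $-\cG$. Every $Q\in\cG$ lies in $\cS$, has $\widehat Q>0$ everywhere, and satisfies \eqref{eq:Q}, where
\begin{equation}\label{eq:poho}
c_0P_*=(4-\sigma)\|Q''\|_{L^2}^2,\qquad\omega_0\mathfrak m=4\|Q''\|_{L^2}^2,
\end{equation}
and $m(\xi):=\xi^4-c_0\xi+\omega_0>0$ on $\R$.
\end{prop}

For $f\in X_+$ with $f(0)>0$, we define the real number
$$
\varkappa(f)=\frac{Df(0)}{f(0)^{1+\sigma/2}}.
$$
It is weakly continuous on $\cG$. \emph{For the rest of the paper, we fix $Q\in\cG$ at which $\varkappa$ is maximal.}

Near $Q$, the set $\Sigma=\{\sM=\mathfrak m,\ \sP=P_*\}$ is an analytic submanifold of $H^2$. Its tangent space at $Q$ is $Y^\perp$, where
$$
Y=\spn\{Q,DQ\}\subset X_+,\qquad iY=\spn\{iQ,Q'\}\subset X_-.
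$$
We have
\begin{equation}\label{eq:Epos}
\sE\geq0\quad\mbox{on $\Sigma$}.
\end{equation}
Indeed, if $f\in\Sigma$ had negative energy, then $e^{i\eta y}f$ with small $\eta>0$ would contradict \eqref{eq:max}.

\subsection{The Linearized Operator}
The Hessian of $\sE-c_0\sP+\omega_0\sM$ at $Q$ is $2L$, where
$$
Lh=m(D)h-(\sigma+1)|Q|^{2\sigma}h-\sigma|Q|^{2\sigma-2}Q^2\overline h.
$$
The operator $L$ is symmetric and commutes with $\dagger$. It is a compact perturbation of the positive isomorphism $m(D):H^2\to H^{-2}$. Hence its quadratic form is coercive on every closed subspace of $H^2$ on which it is positive definite. Also, $h\in H^2$ and $Lh\in\cS$ imply $h\in\cS$.

By \eqref{eq:Epos}, the form of $L$ is nonnegative on $Y^\perp$. Its null space in $X_+\cap Y^\perp$ is
$$
\cK=\{h\in X_+\cap Y^\perp:Lh\in Y\}.
$$
We do not know whether $\cK=\{0\}$. The next lemma will be enough.

\begin{lemma}[Null Directions]\label{lem:null}
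The form of $L$ is nonnegative on $X_-$, with null space $iY$. The differential $d\varkappa(Q)$ is injective on $\cK$. In particular, $\dim\cK\leq1$.
\end{lemma}

\begin{proof}
{\bf Step 1 (The Space $X_-$).} Let $n=2\sigma+2$, and consider on $\R^n$ the positive measure
$$
d\varpi=(2\pi)^{-\sigma}\,\delta\Big(\sum_{j=1}^n(-1)^j\xi_j\Big)\prod_{j=1}^n\widehat Q(\xi_j)\,d\xi_j.
$$
By \eqref{eq:Q}, each marginal of $\varpi$ equals $m\widehat Q^2d\xi$. For $h\in X_-$, write $\widehat h=ig\widehat Q$ with $g$ real, and put $g_j=g(\xi_j)$. Plancherel's theorem and the symmetries of $\varpi$ give
$$
\la Lh,h\ra=\int\big(g_1^2-(\sigma+1)g_1g_2+\sigma g_1g_3\big)\,d\varpi=\frac1n\int\Big(\sum_{j=1}^n(-1)^jg_j\Big)^2d\varpi\geq0.
$$
If equality holds, then $Lh=0$. So $g$ is smooth, and $\sum(-1)^jg_j$ vanishes on the whole hyperplane $\sum(-1)^j\xi_j=0$. This gives $g(\xi+\eta)+g(\xi-\eta)=2g(\xi)$, so that $g$ is affine and $h\in iY$. Conversely, equality holds for affine $g$.

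\medskip
{\bf Step 2 (Cutting at the Origin).} We claim that
\begin{equation}\label{eq:cut}
h\in X_+,\quad h(0)=h'(0)=0,\quad\la Lh,h\ra\leq0\quad\Longrightarrow\quad h=0.
\end{equation}
For such $h$, the function $\tilde h=\operatorname{sgn}(y)h$ belongs to $X_-$. Since $L$ is local, $\la L\tilde h,\tilde h\ra=\la Lh,h\ra\leq0$. By Step 1, $\tilde h=i(a+bD)Q$ with real $a,b$. The conditions $\tilde h(0)=\tilde h'(0)=0$ say that $(a+b\xi)\widehat Q$ is orthogonal to $1$ and $\xi$. Hence $\int(a+b\xi)^2\widehat Q\,d\xi=0$, and $a=b=0$.

\medskip
{\bf Step 3 (The Space $\cK$).} Let $S=\frac2\sigma Q+yQ'\in X_+$. This is the derivative at $b=1$ of $b^{2/\sigma}Q(b\,\cdot)$, which solves the equation in \eqref{eq:Q} with parameters $b^3c_0$ and $b^4\omega_0$. Therefore $LS=3c_0DQ-4\omega_0Q\in Y$. By \eqref{eq:poho},
$$
\la LS,S\ra=\frac6\sigma c_0P_*-\frac{2(4-\sigma)}\sigma\omega_0\mathfrak m=-\frac{2(4-\sigma)}\sigma\|Q''\|_{L^2}^2<0.
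$$
Moreover $d\varkappa(Q)S=0$, because $\varkappa$ is invariant under this scaling.

Now let $h\in\cK$ with $d\varkappa(Q)h=0$. Put $a=h(0)/S(0)\in\R$ and $h_1=h-aS$. Then $h_1(0)=0$ and $d\varkappa(Q)h_1=0$, whence $h_1'(0)=0$. Since $h\perp Y$, we have $\la Lh,h\ra=\la h,LS\ra=0$. Thus $\la Lh_1,h_1\ra=a^2\la LS,S\ra\leq0$. By \eqref{eq:cut} we get $h_1=0$. It follows that $a=0$ and $h=0$.
\end{proof}

Next we split off the generalized kernel of the linearized flow $\cL=-iL$.

\begin{lemma}[Symplectic Splitting]\label{lem:split}
There is a finite-dimensional space $\cN$ with $iY\subset\cN\subset\cS$ such that, with
$$
\cN^c=\{h\in H^2:\la ih,g\ra=0\mbox{ for all }g\in\cN\},
$$
the following holds.
\begin{enumerate}
\item[(i)] $H^2=\cN\oplus\cN^c$, and $\la Lh,h\ra\gtrsim\|h\|_{H^2}^2$ for $h\in\cN^c$.
\item[(ii)] $\cL$ maps $\cN$ into itself and is nilpotent there. It maps $\cN^c\cap\cS$ bijectively onto itself.
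\end{enumerate}
\end{lemma}

\begin{proof}
Write $L(a+ib)=L_+a+iL_-b$ for $a,b\in X_+$. Then $L_-\geq0$ has kernel $Y$. Let $Y_1=\{b\in X_+:L_-b\in\cK\}\supset Y$. Since $\cK\perp Y$, the Fredholm alternative gives $L_-Y_1=\cK$.

The form of $L_+$ is positive definite on $X_+\cap Y_1^\perp$. Indeed, a null vector $h$ in this space lies in $\cK$. So $h=L_-b$ with $b\in Y_1$, and $\la L_-b,b\ra=\la h,b\ra=0$ forces $h=0$. By coercivity and the Lax--Milgram lemma,
$$
X_+=\cN_+\oplus(X_+\cap Y_1^\perp),\qquad\cN_+:=\{a\in X_+:L_+a\in Y_1\}.
$$
Thus the pairing between $\cN_+$ and $Y_1$ is nondegenerate. Put $\cN=\cN_+\oplus iY_1$. The form $\la i\cdot,\cdot\ra$ is then nondegenerate on $\cN$, which gives $H^2=\cN\oplus\cN^c$. Moreover,
$$
\cN^c=\{a+ib:a,b\in X_+,\ a\perp Y_1,\ b\perp\cN_+\}.
$$
No nonzero element of $Y$ is orthogonal to $\cN_+$. Hence $L$ is positive definite on $\cN^c$, and (i) follows.

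We have $\cL(a+ib)=L_-b-iL_+a$ and $\cK\subset\cN_+$. So $\cL$ acts along the chain $\cN_+\to iY_1\to\cK\to iY\to\{0\}$. For $h\in\cN^c$ and $g\in\cN$, we get $\la Lh,g\ra=-\la ih,\cL g\ra=0$. Hence $\cN^c\cap\cS$ is invariant. Given $f\in\cN^c\cap\cS$, there is by (i) a unique $h\in\cN^c$ with $\la Lh,g\ra=\la if,g\ra$ for all $g\in\cN^c$. Both sides vanish for $g\in\cN$. Thus $\cL h=f$ and $h\in\cS$.
\end{proof}

\subsection{Variational Stability}
For $f\in H^2$, let
$$
\Theta(f)=|\sE(f)|+|\sM(f)-\mathfrak m|+|\sP(f)-P_*|+|\la f,iQ\ra|+|\la f,Q'\ra|.
$$

\begin{prop}[{\L}ojasiewicz-Type Inequality]\label{prop:loj}
There is an integer $\ell\geq1$ such that all $f$ in an $H^2$-neighborhood of $Q$ satisfy
$$
\|f-Q\|_{H^2}^{2\ell}+\|f-f^\dagger\|_{H^2}^2+\min_{a,b\in\R}\|D^4f-aDf+bf-F(f)\|_{H^{-2}}^2\lesssim\Theta(f).
$$
\end{prop}

It is essential below that the last two terms carry the exponent $2$, even if $\ell>1$.

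\begin{proof}
The four constraints defining $\Sigma'=\Sigma\cap(iY)^\perp$ have independent differentials at $Q$. So $f$ lies within distance $O(\Theta(f))$ of a point of $\Sigma'$, whose energy is $O(\Theta(f))$. The minimizing $a,b$ stay bounded near $Q$. It is therefore enough to consider $f\in\Sigma'$, where $\Theta(f)=\sE(f)$.

The third term is comparable to $\|d(\sE|_\Sigma)(f)\|^2$. Near a zero of a nonnegative $C^2$-function, the square of the gradient is bounded by a multiple of the function. By \eqref{eq:Epos}, the third term is thus $O(\sE(f))$.

For the other terms, write $\Sigma'$ near $Q$ as an analytic graph over its tangent space $(Y\oplus iY)^\perp$, with values in $Y\oplus iY$. This chart commutes with $\dagger$. In it, the Hessian of $\sE$ at $Q$ is $2L$. By Lemma \ref{lem:null}, it is nonnegative with null space $\cK$. If $\cK=\{0\}$, we get $\sE(f)\gtrsim\|f-Q\|_{H^2}^2$, and we take $\ell=1$.

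Otherwise $\cK=\R h$, and we use coordinates $sh+g$ with $g\perp h$. Near the origin, $\sE$ is uniformly convex in $g$. By the analytic implicit function theorem, it has for small $s$ a unique small critical point $g(s)$, which is analytic in $s$ and satisfies $g(0)=g'(0)=0$. Let $Q_s\in\Sigma'$ be the corresponding point. Uniqueness gives $Q_s\in X_+$. Convexity gives
\begin{equation}\label{eq:LS}
\sE(f)\geq\sE(Q_s)+c\|f-Q_s\|_{H^2}^2
\end{equation}
with some $c>0$, where $s$ is the coordinate of $f$.

Suppose that $\sE(Q_s)$ vanishes identically. Then each $Q_s$ is a maximizer for \eqref{eq:max} in $X_+$ with $Q_s(0)>0$, so that $Q_s\in\cG$. But $\frac d{ds}\varkappa(Q_s)|_{s=0}=d\varkappa(Q)h\neq0$ by Lemma \ref{lem:null}. This contradicts the choice of $Q$. Being analytic and nonnegative, the function $\sE(Q_s)$ is therefore $\gtrsim s^{2\ell}$ for some $\ell$. The claim now follows from \eqref{eq:LS} and $\|f-f^\dagger\|_{H^2}\leq2\|f-Q_s\|_{H^2}$.
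\end{proof}

\section{Approximate Rings and an Adiabatic Invariant}\label{sec:approx}

\subsection{Ring Coordinates}
To a small radius $R>0$ we attach
$$
\lambda=R^{1/\alpha},\qquad\eps=\frac\lambda R=\lambda^{1-\alpha},\qquad\nu=\mu\lambda^2.
$$
Note that $|\nu|+\lambda^4\lesssim\eps^2$. For $\gamma\in\R$ and a function $W$ supported in $\{\eps y<1\}$, we define
$$
\cT W(x)=e^{i\gamma}\lambda^{-\frac12}|x|^{-\frac{d-1}2}\,W(y),\qquad y=\frac{R-|x|}\lambda.
$$
Then $|x|=R(1-\eps y)$ and $\|\cT W\|_{L^2(\R^d)}^2=\varsigma\,\sM(W)$. By \eqref{eq:alpha}, we have $\lambda^{-1/2}R^{-(d-1)/2}=\lambda^{-2/\sigma}$. A direct computation gives $\Delta\cT=\lambda^{-2}\cT A_\eps$ and $E'(\cT W)=\lambda^{-4}\cT\mathcal H_{\eps,\nu}(W)$, where
$$
A_\eps=\pt_y^2-\frac{(d-1)(d-3)\eps^2}{4(1-\eps y)^2},\qquad\mathcal H_{\eps,\nu}(W)=A_\eps^2W-\nu A_\eps W-\frac{F(W)}{(1-\eps y)^{\sigma(d-1)}}.
$$
With $\Lambda=\frac12+y\pt_y$, we also have $\lambda\pt_R\cT=\cT(\pt_y-\frac\eps\alpha\Lambda)$.

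Let $\Pi$ be the orthogonal projection onto $(iY)^\perp$. Put $Z=\Pi\cN$, so that $\cN=iY\oplus Z$. We let the profile $W$ depend on
$$
\zeta=(z,\eps,\nu)\in Z\times\R^2,
$$
and we look for laws of motion of the form
\begin{equation}\label{eq:ode}
\dot R=-\lambda^{-3}c(\zeta),\qquad\dot\gamma=\lambda^{-4}\omega(\zeta),\qquad\dot z=\lambda^{-4}V(\zeta).
\end{equation}
They imply $\dot\zeta=\lambda^{-4}\mathbf V(\zeta)$, where $\mathbf V=\big(V,-\frac{1-\alpha}\alpha c\eps^2,-\frac2\alpha c\eps\nu\big)$. Along \eqref{eq:ode}, the function $U=\cT W(\zeta)$ satisfies
\begin{equation}\label{eq:Ut}
\pt_tU=\lambda^{-4}\cT\Big[\mathbf V\cdot\nabla_\zeta W+i\omega W-cW'+\frac{c\eps}\alpha\Lambda W\Big].
\end{equation}
Hence $\pt_tU+iE'(U)=\lambda^{-4}\cT\Psi$ with
\begin{equation}\label{eq:Psi}
\Psi=\mathbf V\cdot\nabla_\zeta W+i\omega W-cW'+\frac{c\eps}\alpha\Lambda W+i\mathcal H_{\eps,\nu}(W).
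\end{equation}
In the next statement, $z,\eps,\nu$ are independent variables.

\begin{prop}[Approximate Invariant Manifold]\label{prop:W}
Near $\zeta=0$ there are smooth maps $W(\zeta)\in\cS$, $V(\zeta)\in Z$, and $c(\zeta),\omega(\zeta)\in\R$ with the following properties.
\begin{enumerate}
\item[(i)] $W(\zeta)$ is supported in $\{|\eps y|\leq\frac12\}$, and $W=Q+z+O(|\eps|+|\nu|+|z|^2)$ in $\cS$. Moreover $V(0)=0$, $c(0)=c_0$, and $\omega(0)=\omega_0$.
\item[(ii)] The smooth maps $\Psi(\zeta)\in\cS$, $\la W,iQ\ra$, and $\la W,Q'\ra$ vanish to infinite order at $\zeta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first solve $\Psi=0$ in formal power series. The ansatz is
$$
W=Q+z+\sum_{j\geq1}\Pi\Phi_j,\qquad V=\sum_{j\geq1}V_j,\qquad c=\sum_{j\geq0}c_j,\qquad\omega=\sum_{j\geq0}\omega_j.
$$
Terms with index $j$ are homogeneous polynomials of degree $j$ in $\zeta$, and $\Phi_j$ takes values in $\cN^c\cap\cS$. The nonlinearity is a polynomial, and expanding the powers of $1-\eps y$ produces polynomials in $y$. So all coefficients of $\Psi$ lie in $\cS$. Note that $\cL\Pi=\cL$.

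In degree $0$ we find \eqref{eq:Q}. In degree $1$ we take $\Phi_1$ independent of $z$. The equation is then
$$
V_1-\cL z-\cL\Phi_1+\omega_1iQ-c_1Q'=G_1,
$$
with $G_1$ a known linear function of $(\eps,\nu)$. By Lemma \ref{lem:split}, the $\cN^c$-component determines $\Phi_1$. The component in $\cN=iY\oplus Z$ determines $\omega_1,c_1,V_1$. We see that $V_1-\Pi\cL z$ depends only on $(\eps,\nu)$. Since $(\Pi\cL)^n=\Pi\cL^n$, the linear part $\mathbf V_1=(V_1,0,0)$ of $\mathbf V$ is a nilpotent linear map.

In degree $j\geq2$ the equation is
$$
V_j+\Pi(\mathbf V_1\cdot\nabla_\zeta\Phi_j)-\cL\Phi_j+\omega_jiQ-c_jQ'=G_j,
$$
where $G_j$ involves only terms of lower index. The range of $1-\Pi$ lies in $\cN$. So the $\cN^c$-component reads $(\mathbf V_1\cdot\nabla_\zeta-\cL)\Phi_j=G_j^c$. On homogeneous polynomials of degree $j$ with values in $\cN^c\cap\cS$, the operator $\mathbf V_1\cdot\nabla_\zeta$ is nilpotent and commutes with the bijection $\cL$. Hence we can solve for $\Phi_j$. The $\cN$-component then determines $\omega_j,c_j,V_j$.

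Borel's lemma, which holds for maps into Fr\'echet spaces, provides smooth maps with these Taylor series. Finally, we multiply $W$ by $\chi(\eps y)$, where $\chi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. This preserves smoothness with values in $\cS$, and it does not change the Taylor series.
\end{proof}

From now on, $\eps$ and $\nu$ are again functions of $R$. We write $p=(R,\gamma,z)$ and $U(p)=\cT W(\zeta)$, and we denote the vector field \eqref{eq:ode} by $\cX(p)$. We call $p$ \emph{admissible} if $\lambda$ is sufficiently small and
$$
|z|\leq\eps^{1/(2\ell)}.
$$
For admissible $p$, the size of $\zeta$ is bounded by a fixed positive power of $\lambda$. Therefore the error
\begin{equation}\label{eq:err}
\cE(p):=i\cX\cdot\nabla_pU-E'(U)\quad\mbox{satisfies}\quad\|\cE\|_{H^k}+\|\nabla_p\cE\|_{H^k}=O(\lambda^\infty)
\end{equation}
for every $k$. Each derivative of $U$ in $x$ and $p$ is bounded by a power of $\lambda^{-1}$. Moreover, if $z_j$ are the coordinates in a basis $(e_j)$ of $Z$, then as $\lambda\to0$,
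\begin{equation}\label{eq:tangent}
\lambda\pt_RU=\cT[Q'+o(1)],\qquad\pt_\gamma U=\cT[iQ+o(1)],\qquad\pt_{z_j}U=\cT[e_j+o(1)].
\end{equation}
Here $o(1)$ refers to $\cS$, and the limits form a basis of $\cN$.

\subsection{The Adiabatic Invariant}
Let $\phi'(r)=r^{1/\alpha}$. We define
$$
J(p)=-\frac1{2\varsigma}\cM_\phi[U(p)]=\int(1-\eps y)^{1/\alpha}\,\Im\big(\overline WW'\big)\,dy,\qquad\Xi(p)=\big(\eps^2+|J(p)-P_*|\big)^{1/2}.
$$

\begin{lemma}[Control by $J$]\label{lem:J}
\leavevmode
\begin{enumerate}
\item[(i)] Let $p$ be admissible with $|M[U]-M_0|\leq\eps^2$ and $|E[U]-E_0|\leq1$. Then
$$
|z|^\ell+|\mathbf V(\zeta)|\lesssim\Xi,\qquad|\cX\cdot\nabla_pJ|\lesssim\lambda^{-4}\eps^2\,\Xi.
$$
\item[(ii)] For every small $R$ there is $z$ with $|z|\lesssim\eps$ such that $p=(R,0,z)$ satisfies $M[U]=M_0$, $E[U]=E_0$, and $\Xi\lesssim\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1 (Use of the Reflection).} Let $\eta=\|W-W^\dagger\|_{H^2}$. Let $\rho_W$ be one of the densities $|W''|^2$, $|W|^{2\sigma+2}$, $\Im(\overline WW')$. Then $\rho_{W^\dagger}(y)=\rho_W(-y)$. Since $W$ is bounded in $\cS$, we get $\int y\rho_W=\frac12\int y(\rho_W-\rho_{W^\dagger})=O(\eta)$. Hence, for any fixed $a\in\R$,
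\begin{equation}\label{eq:parity}
\int(1-\eps y)^a\rho_W\,dy=\int\rho_W\,dy+O(\eps\eta+\eps^2).
\end{equation}
In particular,
\begin{equation}\label{eq:EJ}
\frac{2\lambda^4}\varsigma E[U]=\sE(W)+O(\eps\eta+\eps^2),\qquad J=\sP(W)+O(\eps\eta+\eps^2).
\end{equation}
Under the hypotheses of (i), this and Proposition \ref{prop:W}(ii) give $\Theta(W)\lesssim\eps\eta+\Xi^2$. Proposition \ref{prop:loj} gives $\eta^2\lesssim\Theta(W)$. We conclude that
\begin{equation}\label{eq:Theta}
\eta\lesssim\Xi,\qquad\Theta(W)\lesssim\Xi^2,\qquad|\sE(W)|\lesssim\eps\,\Xi.
\end{equation}

\medskip
{\bf Step 2 (Bounds for $z$ and $\mathbf V$).} We have $|z|\lesssim\|W-Q\|_{H^2}+\eps$. So Proposition \ref{prop:loj} yields $|z|^\ell\lesssim\Xi$. It also provides $a,b\in\R$ with $D^4W-F(W)=aDW-bW+O(\Xi)$ in $H^{-2}$. We insert this into \eqref{eq:Psi}, where $\Psi=O(\lambda^\infty)$, and obtain
$$
V\cdot\nabla_zW+(\omega-b)\,iW-(c-a)W'=O(\Xi)\quad\mbox{in $H^{-2}$}.
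$$
The vectors $\pt_{z_j}W$, $iW$, $W'$ are close to a basis of $\cN$. Hence $|V|\lesssim\Xi$. The other components of $\mathbf V$ are $O(\eps^2)$.

\medskip
{\bf Step 3 (Evolution of $J$).} By \eqref{eq:err}, the quantity $-2\varsigma\,\cX\cdot\nabla_pJ$ equals the right side of \eqref{eq:virial} at $U$, up to $O(\lambda^\infty)$. The definition of $\alpha$ gives
$$
\Delta\phi=\big(1+\alpha(d-1)\big)\phi''=\frac4\sigma\phi'',\qquad\phi''=\frac\eps\alpha(1-\eps y)^{\frac1\alpha-1}.
$$
On the support of $U$ we have $|\nabla^j\phi|\lesssim\eps R^{2-j}$ for $j\geq1$. Also $\|\pt_rU\|_{L^2}\lesssim\lambda^{-1}$. Therefore
$$
-2\varsigma\,\cX\cdot\nabla_pJ=8\int\phi''\Big(|\pt_r^2U|^2-\frac{|U|^{2\sigma+2}}{\sigma+1}\Big)\,dx+O(\eps^3\lambda^{-4}).
$$
Next, $\lambda^2\pt_r^2U=\cT[W''+(d-1)\eps W'+O(\eps^2)]$. When we square this, the cross term is a multiple of $\eps(|W'|^2)'$. After an integration by parts, it contributes only $O(\eps^3\lambda^{-4})$. With \eqref{eq:parity} we arrive at
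$$
\cX\cdot\nabla_pJ=-\frac{4\eps}{\alpha\lambda^4}\big(\sE(W)+O(\eps\eta+\eps^2)\big).
$$
In view of \eqref{eq:Theta}, this completes the proof of (i).

\medskip
{\bf Step 4 (Proof of (ii)).} The pair $(\sM(W),2\lambda^4E[U]/\varsigma)$ is a smooth function of $\zeta$. At $\zeta=0$ it equals $(\mathfrak m,0)$, and its $z$-differential is
$$
z\mapsto2\big(\la Q,z\ra,\la c_0DQ-\omega_0Q,z\ra\big).
$$
This map is onto $\R^2$. Indeed, $c_0\neq0$, and any $g\in Y$ orthogonal to $Z$ is orthogonal to $\cN$, so that $ig\in\cN\cap\cN^c=\{0\}$. The implicit function theorem gives $z=O(\eps)$ for which the pair equals $(\mathfrak m,2\lambda^4E_0/\varsigma)$. Then $\eta+\|W-Q\|_{H^2}\lesssim\eps$, and \eqref{eq:EJ} gives $\sE(W)=O(\eps^2)$. Since $Q$ is a critical point of $\sE-c_0\sP+\omega_0\sM$, it follows that $\sP(W)=P_*+O(\eps^2)$. By \eqref{eq:EJ} again, $\Xi\lesssim\eps$.
\end{proof}

\section{Existence of Collapsing Rings}\label{sec:ring}

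Choose $\lambda_n\to0$, and let $p_n$ be given by Lemma \ref{lem:J}(ii) for $R=\lambda_n^\alpha$. Let $u_n$ be the radial $H^\infty$-solution of \eqref{eq:bnls} with $u_n(0)=U(p_n)$. We study it for $t\leq0$, and we mostly drop the index $n$.

By \eqref{eq:tangent} and Lemma \ref{lem:split}, the matrix $\la i\pt_{p_l}U,\pt_{p_j}U\ra$ is invertible for admissible $p$, with uniformly bounded inverse. So the implicit function theorem gives, for $t$ near $0$, a unique smooth decomposition
\begin{equation}\label{eq:dec}
u(t)=U(p(t))+w(t),\qquad\la iw,\pt_{p_j}U\ra=0\ \mbox{ for all $j$},
\end{equation}
with $p(0)=p_n$ and $w(0)=0$. We measure $w$ in the norm
$$
\|w\|_\lambda^2=\|\Delta w\|_{L^2}^2+\lambda^{-4}\|w\|_{L^2}^2.
$$

\subsection{Uniform Backward Estimates}

\begin{prop}\label{prop:boot}
Let $k\geq d+2$ be even, and let $K$ be sufficiently large depending on $k$. There is $\lambda_*>0$ such that the following holds whenever $\lambda_n<\lambda_*$. The solution and the decomposition \eqref{eq:dec} extend backwards in time until $\lambda(t)=\lambda_*$. On this time interval,
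\begin{equation}\label{eq:boot}
\|w\|_\lambda\leq\lambda^K,\qquad\|w\|_{H^k}\leq1,\qquad|z|\leq\eps^{1/(2\ell)},
\end{equation}
and $|\dot p-\cX(p)|\leq\lambda^K$.
\end{prop}

\begin{proof}
We assume that \eqref{eq:dec} and \eqref{eq:boot} hold, with $\lambda\leq\lambda_*$, on some interval $[t_1,0]$. We shall strictly improve the three bounds. \emph{All constants $C$ and all implicit constants are independent of $n$ and $K$.} We first choose $K$ large and then $\lambda_*$ small. By interpolation,
\begin{equation}\label{eq:interp}
\|w\|_{L^\infty}\lesssim\lambda^{K/2},\qquad\|w\|_{H^{k-1}}\leq\lambda^{K/k}.
\end{equation}
Put $\mathbf m=\dot p-\cX(p)$ and $F_2(w)=F(U+w)-F(U)-F'(U)w$. Then
\begin{equation}\label{eq:w}
i\pt_tw=E''(U)w-F_2(w)-e,\qquad e:=i\,\mathbf m\cdot\nabla_pU+\cE,
\end{equation}
where $E''(U)=\cD-F'(U)$. Since $\|U\|_{L^\infty}\lesssim\lambda^{-2/\sigma}$, we have
\begin{equation}\label{eq:F2}
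|F_2(w)|\lesssim\lambda^{-4+2/\sigma}|w|^2.
\end{equation}

\medskip
{\bf Step 1 (Modulation Equations).} We write $\pt_j=\pt_{p_j}$ and sum over $l$. Differentiating the definition of $\cE$ gives
$$
E''(U)\pt_jU=i\cX_l\,\pt_j\pt_lU+i(\pt_j\cX_l)\,\pt_lU-\pt_j\cE.
$$
We differentiate the orthogonality conditions in time and use this identity, \eqref{eq:w}, and the symmetry of $E''(U)$. The term containing $\pt_j\cX_l$ drops out by \eqref{eq:dec}. What remains is
$$
\big(\la i\pt_lU,\pt_jU\ra-\la iw,\pt_l\pt_jU\ra\big)\mathbf m_l=-\la F_2(w)+\cE,\pt_jU\ra-\la w,\pt_j\cE\ra.
$$
The second matrix on the left is $O(\lambda^{K-C})$. So the full matrix has a bounded inverse, and
\begin{equation}\label{eq:mod}
|\mathbf m|+\|e\|_{H^k}\leq\lambda^{2K-C}.
\end{equation}
In particular, with $o(1)\to0$ as $\lambda\to0$,
\begin{equation}\label{eq:lam}
-\frac{\dot\lambda}\lambda=\Big(\frac{c_0}\alpha+o(1)\Big)\frac\eps{\lambda^4},\qquad\mbox{that is,}\qquad\frac d{dt}\lambda^{3+\alpha}=-\frac{(3+\alpha)c_0}\alpha+o(1).
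\end{equation}
Thus $\lambda\geq\lambda_n$ and $|t_1|\lesssim\lambda_*^{3+\alpha}$. We may use $\lambda$ or $\eps$ as the time variable.

\medskip
{\bf Step 2 (Internal Parameters).} By the conservation laws, $M[U]-M_0$ and $E[U]-E_0$ are $O(\lambda^{K-C})$. So Lemma \ref{lem:J}(i) applies. By \eqref{eq:lam}, the speed $|\dot\eps|$ is comparable to $\eps^2\lambda^{-4}$. Together with \eqref{eq:mod}, this gives $|dJ/d\eps|\lesssim\Xi$. Hence $|d\Xi/d\eps|\lesssim1$ almost everywhere. Since $\Xi\lesssim\eps$ at $t=0$, we get $\Xi\lesssim\eps$ on $[t_1,0]$. Lemma \ref{lem:J}(i) now shows that
\begin{equation}\label{eq:slow}
|z|\lesssim\eps^{1/\ell},\qquad|\mathbf V(\zeta)|\lesssim\eps,\qquad|\dot\zeta|\lesssim\eps\lambda^{-4}.
\end{equation}
This improves the third bound in \eqref{eq:boot}.

\medskip
{\bf Step 3 (A Coercive Functional).} Take smooth functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $[\frac12,\frac32]$ and $\chi_1$ is supported in $[\frac14,2]$. With $c=c(\zeta)$ and $\omega=\omega(\zeta)$, define
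$$
\mathbf a(x)=\chi_1^2\Big(\frac{|x|}R\Big)\frac x{|x|},\qquad\Gamma=\mathbf a\cdot\nabla+\tfrac12\dv\mathbf a,\qquad B=\frac\omega{\lambda^4}-\frac{ic}{\lambda^3}\Gamma.
$$
The operator $\Gamma$ is antisymmetric, and $B$ is symmetric with
\begin{equation}\label{eq:B}
\la Bw,w\ra=\frac\omega{\lambda^4}\|w\|_{L^2}^2+\frac c{\lambda^3}\Im\int\overline w\,\mathbf a\cdot\nabla w.
\end{equation}
Our functional is
$$
\cF=\frac12\la(\cD+B)w,w\ra-\int\cP(U,w),
$$
where
$$
\cP(U,w)=\frac{|U+w|^{2\sigma+2}-|U|^{2\sigma+2}}{2\sigma+2}-\Re\big(F(U)\overline w\big).
$$
We claim that
\begin{equation}\label{eq:coerc}
\cF\gtrsim\|w\|_\lambda^2.
\end{equation}
The terms of degree at least three in $w$ are $o(1)\|w\|_\lambda^2$ by \eqref{eq:interp}. So is the term containing $\mu$. Put $w_j=\chi_j(|x|/R)w$. Then
$$
\|\Delta w\|_{L^2}^2=\|\Delta w_1\|_{L^2}^2+\|\Delta w_2\|_{L^2}^2+O(\eps)\|w\|_\lambda^2.
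$$
Since $w$ is radial, we can write $w_1=\cT h$ with $h$ supported in $\{\frac14\leq1-\eps y\leq2\}$. The last term in \eqref{eq:B} equals $-\varsigma c\lambda^{-4}\sP(h)$. Also, $w=w_1$ on the supports of $U$ and $\nabla_pU$. As $W\to Q$, $c\to c_0$, and $\omega\to\omega_0$, we find
$$
2\cF=\varsigma\lambda^{-4}\la Lh,h\ra+\|\Delta w_2\|_{L^2}^2+\omega_0\lambda^{-4}\|w_2\|_{L^2}^2+o(1)\|w\|_\lambda^2.
$$
By \eqref{eq:dec} and \eqref{eq:tangent}, the $\cN$-component of $h$ is $o(1)\|h\|_{L^2}$. So Lemma \ref{lem:split}(i) gives $\la Lh,h\ra\gtrsim\|h\|_{H^2}^2$, and \eqref{eq:coerc} follows.

\medskip
{\bf Step 4 (Evolution of $\cF$).} We have $iBU=\lambda^{-4}\cT[i\omega W-cW']$. Hence \eqref{eq:Ut}, \eqref{eq:mod}, and \eqref{eq:slow} give
\begin{equation}\label{eq:G}
\pt_tU=iBU+G,\qquad\|G\|_{L^\infty}\lesssim\eps\lambda^{-4-2/\sigma}.
\end{equation}
The real gradients of $\cP$ are $\pt_w\cP=F(U+w)-F(U)$ and $\pt_U\cP=F_2(w)$. With $H=\cD w-\pt_w\cP$, equation \eqref{eq:w} reads $\pt_tw=-iH+ie$. Therefore
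\begin{align*}
\dot\cF&=\la H+Bw,\pt_tw\ra+\tfrac12\la\dot Bw,w\ra-\la\pt_U\cP,\pt_tU\ra\\
&=\la H+Bw,ie\ra+\la iBw,\cD w\ra+\tfrac12\la\dot Bw,w\ra-\la F_2(w),G\ra\\
&\qquad-\big[\la\pt_w\cP,iBw\ra+\la\pt_U\cP,iBU\ra\big].
\end{align*}
The first term is $O(\lambda^{3K-C})$ by \eqref{eq:mod}. We check that each of the other four is $O(\eps\lambda^{-4}\|w\|_\lambda^2)$. Recall that $\lambda^{-3}R^{-1}=\eps\lambda^{-4}$, that $\lambda\leq R$, and that $|\nabla^j\mathbf a|\lesssim R^{-j}$.

The second term equals $\frac c2\lambda^{-3}\la[\cD,\Gamma]w,w\ra$. Up to a constant factor, this commutator is given by the quadratic terms of \eqref{eq:virial} with $\nabla\phi=\mathbf a$. They are $O(R^{-1}\|w\|_\lambda^2)$.

For the third term we use \eqref{eq:B}. By \eqref{eq:lam} and \eqref{eq:slow}, we have $|\pt_t(\omega\lambda^{-4})|\lesssim\eps\lambda^{-8}$ and $|\pt_t(c\lambda^{-3}\mathbf a)|\lesssim\eps\lambda^{-7}$. Moreover $\|w\|_{L^2}\|\nabla w\|_{L^2}\leq\lambda^3\|w\|_\lambda^2$.

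The fourth term is controlled by \eqref{eq:F2} and \eqref{eq:G}.

For the bracket, note that $iB=i\omega\lambda^{-4}+c\lambda^{-3}\Gamma$. The function $\cP$ is invariant under a common phase rotation of $(U,w)$, and it is homogeneous of degree $2\sigma+2$. So the bracket equals
$$
\frac c{\lambda^3}\int\big(\mathbf a\cdot\nabla[\cP(U,w)]+(\sigma+1)(\dv\mathbf a)\,\cP(U,w)\big)=\frac{\sigma c}{\lambda^3}\int(\dv\mathbf a)\,\cP(U,w).
$$
It remains to use $|\cP(U,w)|\lesssim\lambda^{-4}|w|^2$.

With \eqref{eq:lam} and \eqref{eq:boot}, we conclude that $|d\cF/d\lambda|\lesssim\lambda^{2K-1}$. Since $\cF=0$ at $t=0$, estimate \eqref{eq:coerc} gives
$$
\|w\|_\lambda^2\leq\frac CK\lambda^{2K}.
$$
For $K\geq4C$ this improves the first bound in \eqref{eq:boot}.

\medskip
{\bf Step 5 (High Derivatives).} We use a modified energy, in the spirit of \cite{PTV}. Write $F'(U)w=q_1w+q_2\overline w$, where $q_1$ is real. Let $g=(1-\Delta)^{k/2}w$, so that $\|g\|_{L^2}=\|w\|_{H^k}\leq1$ and $\|g\|_{H^{-1}}\leq\lambda^{K/k}$. By Leibniz' rule and Moser's product estimate,
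$$
i\pt_tg=\cD g-q_1g-q_2\overline g+\varrho,
$$
where
$$
\|\varrho\|_{L^2}\leq\lambda^{-C}\big(\|w\|_{H^{k-1}}+\|w\|_{L^\infty}\|w\|_{H^k}\big)+\|e\|_{H^k}\leq\lambda^{K/k-C}.
$$
Hence
$$
\frac d{dt}\|g\|_{L^2}^2=2\Im\int\overline{q_2}\,g^2+O(\lambda^{K/k-C}).
$$
Let $I=\int\overline{q_2}\,g\,(1-\Delta)^{-2}g$, which is $O(\lambda^{K/k-C})$. When we differentiate $I$, each of the two terms containing $\cD$ equals $-i\int\overline{q_2}\,g^2$ up to an error $O(\lambda^{-C}\|g\|_{H^{-1}})$. All other terms are bounded by $\lambda^{-C}(\|g\|_{H^{-1}}+\|\varrho\|_{L^2})$. Thus
$$
\frac d{dt}\big(\|g\|_{L^2}^2-\Re I\big)=O(\lambda^{K/k-C}).
$$
Since $g(0)=0$, we get $\|w\|_{H^k}\leq\frac12$ for $K$ large and $\lambda_*$ small.

All bounds in \eqref{eq:boot} are now improved. As long as they hold and $\lambda\in[\lambda_n,\lambda_*]$, the solution is bounded in $H^k$ and the matrix in Step 1 has a bounded inverse. So the solution and the decomposition can be continued, and the proposition follows.
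\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}
We apply Proposition \ref{prop:boot} with one fixed pair $(k,K)$. By \eqref{eq:lam}, there is $T>0$ such that $u_n$ and its decomposition are defined on $[-T,0]$ for all large $n$. On this interval, $\lambda(t)^{3+\alpha}$ is comparable to $|t|+\lambda_n^{3+\alpha}$. Multiplying $u_n$ by a constant phase, we may assume that $\gamma(-T)=0$. On compact subsets of $[-T,0)$, the parameters are then bounded in $C^1$ and $u_n$ is bounded in $L^\infty$, uniformly in $n$.

The decomposition does not depend on $(k,K)$. So for any other pair allowed in Proposition \ref{prop:boot}, its conclusions hold for large $n$ on an interval $[-T_{k,K},0]$. By persistence of regularity, $u_n$ is therefore bounded in every $H^k$ on compact subsets of $[-T,0)$. By the equation, so is $\pt_tu_n$.

By the Arzel\`a--Ascoli theorem, a subsequence of $u_n$ converges locally uniformly, with all spatial derivatives, to a radial solution $u\in C([-T,0);H^\infty)$. We may assume that the parameters converge to a locally Lipschitz function $p(t)$. The bounds pass to the limit. Thus $p(t)$ is admissible, $\lambda(t)\to0$ as $t\uparrow0$, and
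\begin{equation}\label{eq:final}
|\dot p-\cX(p)|+\|u(t)-U(p(t))\|_{H^k}=O(\lambda^\infty)\quad\mbox{for every $k$},
\end{equation}
where the last bound follows by interpolation. By Step 2 above, $M[U(p(t))]\to M_0$ and $E[U(p(t))]\to E_0$ as $t\uparrow0$. Hence \eqref{eq:final} and the conservation laws give $M[u]=M_0$ and $E[u]=E_0$.

Integrating \eqref{eq:lam} yields $\lambda(t)^{3+\alpha}\sim\frac{(3+\alpha)c_0}\alpha|t|$. Since $W(\zeta(t))\to Q$ in $\cS$, we have
$$
\lambda^4\|\Delta U\|_{L^2}^2=\varsigma\|A_\eps W\|_{L^2}^2\to\varsigma\|Q''\|_{L^2}^2
$$
and
$$
\Big\|U-\frac{e^{i\gamma}}{\lambda^{2/\sigma}}Q\Big(\frac{R-|x|}\lambda\Big)\Big\|_{L^2(\R^d)}^2=\varsigma\int_{\eps y<1}\big|W-(1-\eps y)^{\frac{d-1}2}Q\big|^2dy\to0.
$$
After the time shift $t\mapsto t+T$, these facts and \eqref{eq:final} give (i) and (ii). By (ii), the left side of \eqref{eq:rate} is asymptotic to a positive multiple of $(T-t)^{\frac{2+2\alpha}{3+\alpha}}$. \qed

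\appendix

\section{Zero-Energy Traveling Waves}\label{sec:app}

We prove Proposition \ref{prop:Q}. A maximizing sequence for \eqref{eq:max} could leave part of its momentum in a wave that spreads out. We allow for this by relaxing the problem to measures in Fourier space.

For $f\in H^2(\R)$, let $k_f(\eta)=\int\widehat f(\xi+\eta)\overline{\widehat f(\xi)}\,d\xi$. Writing $k^{*j}$ for convolution powers, we have
\begin{equation}\label{eq:conv}
(\sigma+1)\sN(f)=(2\pi)^{-\sigma}k_f^{*(\sigma+1)}(0),\qquad\widehat{F(f)}=(2\pi)^{-\sigma}k_f^{*\sigma}*\widehat f.
\end{equation}
Let $f^\sharp$ be the function with Fourier transform $|\widehat f|$. Then $|k_f|\leq k_{f^\sharp}$, and hence $\sN(f)\leq\sN(f^\sharp)$.

Since $\sigma<4$, a sufficiently spread out real function of mass $\mathfrak m$ has negative energy. Multiplying it by $e^{i\eta y}$ with small $\eta>0$ shows that $P_*>0$.

\medskip
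{\bf Step 1 (The Relaxed Problem).} For a finite positive measure $\rho$ on $\R$ with finite fourth moment, define $f_\rho\in H^2$ by $\widehat{f_\rho}=(d\rho_{\rm ac}/d\xi)^{1/2}$. Let
$$
\mathcal A=\Big\{\rho:\ \rho(\R)=\mathfrak m,\ \int\xi^4\,d\rho\leq\sN(f_\rho)\Big\}.
$$
If $f$ is a competitor in \eqref{eq:max}, then $|\widehat f|^2d\xi\in\mathcal A$. On $\mathcal A$, the Gagliardo--Nirenberg inequality gives $\sN(f_\rho)\lesssim(\int\xi^4d\rho)^{\sigma/4}$. So the fourth moments are bounded on $\mathcal A$. Every sequence in $\mathcal A$ thus has a subsequence $\rho_n$ that converges narrowly to some $\rho$, and the masses and first moments converge as well. We claim that $\rho\in\mathcal A$.

Put $k_n=k_{f_{\rho_n}}$ and $k=k_{f_\rho}$. These functions are even, nonnegative, and bounded by $C(1+\eta^2)^{-1}$. Let $\rho^\eta$ denote the translate of $\rho$ by $\eta$. If $\theta$ is continuous and bounded between positive constants, then $2k_n(\eta)\leq\int\theta\,d\rho_n+\int\theta^{-1}d\rho_n^\eta$. Hence
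$$
2\limsup_{n\to\infty}k_n(\eta)\leq\int\theta\,d\rho+\int\theta^{-1}\,d\rho^\eta.
$$
By approximation, this extends to Borel functions $\theta$ bounded between positive constants. The infimum of the right side is twice the Hellinger integral $\int\sqrt{d\rho\,d\rho^\eta}$. If the null set $\Omega$ carries the singular part $\rho_{\rm s}$, then $\int\rho_{\rm s}(\Omega+\eta)\,d\eta=0$ by Fubini's theorem. So for almost every $\eta$, the singular parts of $\rho$ and $\rho^\eta$ are mutually singular, and the Hellinger integral equals $k(\eta)$.

By dominated convergence, we get $(k_n-k)_+\to0$ in $L^1$. Replacing $k_n$ by $\min\{k_n,k\}$, we deduce that
\begin{equation}\label{eq:usc}
k_n^{*(\sigma+1)}(0)\leq k^{*(\sigma+1)}(0)-\int(k-k_n)_+\,k^{*\sigma}\,d\eta+o(1).
\end{equation}
In particular, $\int\xi^4d\rho\leq\limsup\sN(f_{\rho_n})\leq\sN(f_\rho)$. This proves the claim. Consequently, $\int\xi\,d\rho$ attains its maximum on $\mathcal A$, and this maximum is at least $P_*$.

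\medskip
{\bf Step 2 (Maximizers Have No Singular Part).} Let $\rho$ be any maximizer, and put $Q=f_\rho$. Then $Q\neq0$, since otherwise $\rho=\mathfrak m\delta_0$. Let $\vartheta_0$ be the mass of $\rho_{\rm s}$, and let $\xi_0$ be its barycenter, with $\xi_0=0$ if $\vartheta_0=0$. Consider the problem of maximizing $\sP(f)+\vartheta\xi_0$ over $(f,\vartheta)\in H^2\times[0,\infty)$ subject to
$$
\sM(f)+\vartheta=\mathfrak m,\qquad\sE(f)+\vartheta\xi_0^4\leq0.
$$
By Jensen's inequality, $(Q,\vartheta_0)$ is a competitor. It is a maximizer, because every competitor gives an element $|\widehat f|^2d\xi+\vartheta\delta_{\xi_0}$ of $\mathcal A$.

We apply the multiplier rule in the form of Fritz John. Since $Q$ and $DQ$ are linearly independent, the multiplier of the energy constraint is not zero. Hence this constraint holds with equality, and there are $c_0,\omega_0\in\R$ such that $m(\xi)=\xi^4-c_0\xi+\omega_0$ satisfies
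$$
m\widehat Q=\widehat{F(Q)},\qquad m(\xi_0)=0\ \mbox{ if $\vartheta_0>0$}.
$$
By \eqref{eq:conv}, the function $\widehat{F(Q)}$ is continuous, nonnegative, and not identically zero. Suppose it is positive on an open interval $I$. Then $\widehat Q>0$ almost everywhere on $I$, and $k_Q>0$ on $(-|I|,|I|)$. So $\widehat{F(Q)}$ is positive on the concentric interval of length $3|I|$. By iteration, it is positive on $\R$. Since $\widehat Q\in L^2$, the polynomial $m$ cannot have a real zero. We conclude that $m>0$, $\widehat Q>0$, $\vartheta_0=0$, and $\sE(Q)=0$.

Thus the relaxed maximum equals $P_*$, and the relaxed maximizers are exactly the measures $\widehat Q^2d\xi$ with $Q\in\cG$. Each such $Q$ solves \eqref{eq:Q} and lies in $H^\infty$. As $m$ has no real zero, the origin is a hyperbolic equilibrium of this ODE. Hence $Q$ and all its derivatives decay exponentially. Testing the equation with $\frac12Q+yQ'$ and with $Q$ gives
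$$
4\|Q''\|_{L^2}^2-c_0P_*=\sigma\sN(Q),\qquad\|Q''\|_{L^2}^2-c_0P_*+\omega_0\mathfrak m=(\sigma+1)\sN(Q).
$$
Since $\sN(Q)=\|Q''\|_{L^2}^2$, we obtain \eqref{eq:poho}.

\medskip
{\bf Step 3 (Maximizers in $X_+$).} Let $f\in X_+$ be a maximizer. Then $f^\sharp\in\cG$ by Step 2. From $0=\sE(f^\sharp)\leq\sE(f)\leq0$ we get $\sN(f)=\sN(f^\sharp)$. Since $k_{f^\sharp}>0$, this forces $|k_f|=k_{f^\sharp}$. The function $k_f$ is real and continuous, with $k_f(0)>0$. Hence $k_f=k_{f^\sharp}$. So $\widehat f(\xi+\eta)\widehat f(\xi)\geq0$ for almost all $(\xi,\eta)$, which means $f=\pm f^\sharp$.

\medskip
{\bf Step 4 (Compactness).} Let $Q_n\in\cG$. By Steps 1 and 2, along a subsequence, $\widehat{Q}_n^2d\xi$ converges narrowly to $\widehat Q^2d\xi$ for some $Q\in\cG$. We may also assume that $Q_n\rightharpoonup g$ in $H^2$. Weak lower semicontinuity gives $0\leq\widehat g\leq\widehat Q$, and
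$$
\sN(Q)=\|Q''\|_{L^2}^2\leq\liminf_{n\to\infty}\|Q_n''\|_{L^2}^2=\liminf_{n\to\infty}\sN(Q_n).
$$
So the integral in \eqref{eq:usc} tends to zero. Since $k^{*\sigma}>0$, it follows that $k_n\to k$ in $L^1$. Now $\int k_n=(\int\widehat Q_n)^2$ and $\int k=(\int\widehat Q)^2$. Hence $\int\widehat g=\lim\int\widehat Q_n=\int\widehat Q$, and therefore $g=Q$. This completes the proof of Proposition \ref{prop:Q}. \qed

\begin{thebibliography}{99}

\bibitem{BF} G.~Baruch and G.~Fibich, \emph{Singular solutions of the $L^2$-supercritical biharmonic nonlinear Schr\"odinger equation}, Nonlinearity \textbf{24} (2011), 1843--1859.

\bibitem{BFMring} G.~Baruch, G.~Fibich, and E.~Mandelbaum, \emph{Ring-type singular solutions of the biharmonic nonlinear Schr\"odinger equation}, Nonlinearity \textbf{23} (2010), 2867--2887.

\bibitem{BFM} G.~Baruch, G.~Fibich, and E.~Mandelbaum, \emph{Singular solutions of the biharmonic nonlinear Schr\"odinger equation}, SIAM J. Appl. Math. \textbf{70} (2010), 3319--3341.

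\bibitem{BCGJ} D.~Bonheure, J.-B.~Cast\'eras, T.~Gou, and L.~Jeanjean, \emph{Strong instability of ground states to a fourth order Schr\"odinger equation}, Int. Math. Res. Not. (2019), 5299--5315.

\bibitem{BL} T.~Boulenger and E.~Lenzmann, \emph{Blowup for biharmonic NLS}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 503--544; arXiv:1503.01741.

\bibitem{BLSS} L.~Bugiera, E.~Lenzmann, A.~Schikorra, and J.~Sok, \emph{On symmetry of traveling solitary waves for dispersion generalized NLS}, arXiv:1908.06771.

\bibitem{Di26} L.~Dinh, \emph{Finite-time blow-up of radial negative-energy solutions for the mass-critical biharmonic nonlinear Schr\"odinger equation}, arXiv:2612.08503.

\bibitem{Di21} V.~D.~Dinh, \emph{Dynamics of radial solutions for the focusing fourth-order nonlinear Schr\"odinger equations}, Nonlinearity \textbf{34} (2021), 776--821.

\bibitem{FGW} G.~Fibich, N.~Gavish, and X.-P.~Wang, \emph{Singular ring solutions of critical and supercritical nonlinear Schr\"odinger equations}, Phys. D \textbf{231} (2007), 55--86.

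\bibitem{FIP} G.~Fibich, B.~Ilan, and G.~Papanicolaou, \emph{Self-focusing with fourth-order dispersion}, SIAM J. Appl. Math. \textbf{62} (2002), 1437--1462.

\bibitem{Gou} T.~Gou, \emph{Blowup of cylindrically symmetric solutions for biharmonic NLS}, arXiv:2205.08167.

\bibitem{HPR} J.~Holmer, G.~Perelman, and S.~Roudenko, \emph{A solution to the focusing 3d NLS that blows up on a contracting sphere}, arXiv:1212.6236.

\bibitem{KS} V.~I.~Karpman and A.~G.~Shagalov, \emph{Stability of solitons described by nonlinear Schr\"odinger-type equations with higher-order dispersion}, Phys. D \textbf{144} (2000), 194--210.

\bibitem{LS} E.~Lenzmann and J.~Sok, \emph{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, arXiv:1805.06294.

\bibitem{Ma} Y.~Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations}, Amer. J. Math. \textbf{127} (2005), 1103--1140.

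\bibitem{Me} F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990), 223--240.

\bibitem{MRS} F.~Merle, P.~Rapha\"el, and J.~Szeftel, \emph{On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation}, Duke Math. J. \textbf{163} (2014), 369--431.

\bibitem{OT} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{Pa} B.~Pausader, \emph{Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 197--225.

\bibitem{PTV} F.~Planchon, N.~Tzvetkov, and N.~Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE \textbf{10} (2017), 1123--1147.

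\bibitem{RS} P.~Rapha\"el and J.~Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. \textbf{24} (2011), 471--546.

\end{thebibliography}

\end{document}
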